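\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\tX}{\widetilde X}
\newcommand{\tE}{\widetilde E}
\newcommand{\tM}{\widetilde M}
\newcommand{\ql}{\overleftarrow q}
\newcommand{\qr}{\overrightarrow q}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator{\Pic}{Pic}
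\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Geometric Langlands via the Deligne pairing]
{Geometric Langlands for $GL(n)$ in prime characteristic: a proof via the Deligne pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a smooth projective curve of genus at least two in characteristic $p>0$. Bezrukavnikov and Braverman proved that, over the locus of smooth spectral curves, the derived category of crystalline $\cD$-modules on $\Bun_n$ is equivalent to that of quasi-coherent sheaves on $\Loc_n$. We give a simpler proof by writing down the kernel. It is the Deligne pairing of the spectral curve, with a connection whose existence follows from the residue theorem. The general duality theory of commutative group-stacks is not needed.

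The same formula gives the Hecke eigenvalue property for all exterior powers. We remove the assumption $n<p$ from this property and correct a twist in its original statement.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The correspondence in characteristic $p$}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $X$ is a smooth connected projective curve of genus $>1$ over $k$. We write $\Bun_n$ for the stack of rank $n$ bundles on $X$ and $\Loc_n$ for the stack of rank $n$ bundles with a connection. The geometric Langlands correspondence relates $\cD$-modules on $\Bun_n$ to quasi-coherent sheaves on $\Loc_n$.

In characteristic $p$ both categories live over the Frobenius twist of the Hitchin base, by means of the $p$-curvature. Bezrukavnikov and Braverman proved that they are derived equivalent over the open set of smooth spectral curves \cite[Theorem 4.10]{BB}. They also gave a Hecke eigenvalue property for $n<p$ \cite[Theorem 5.4]{BB}. Our purpose is to give a simpler proof of both results (Theorems \ref{T:main} and \ref{T:hecke} below).

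\subsection{The Deligne pairing as a kernel}
Over this open set, a local system $E$ amounts to a line bundle $\tE$ with a flat connection on a thickening of its spectral curve. A $\cD$-module on $\Bun_n$ amounts to a sheaf with a flat connection on the relative Picard stack of the spectral curves. In both cases the $p$-curvature has to be the tautological $1$-form. In these terms the kernel of the equivalence is the Deligne pairing
$$
\langle \tE,L\rangle=\bigotimes_i \tE_{x_i}^{\otimes n_i}
\qquad\text{for } L=\cO\Bigl(\sum n_ix_i\Bigr).
$$
The right side has an obvious connection, and the residue theorem shows that this connection does not depend on the divisor. Multiplicativity in $\tE$ shows that the kernel is the Poincar\'e bundle locally on the base, so Mukai's theorem applies. Multiplicativity in $L$ gives the Hecke property.

In \cite{BB} the kernel is obtained indirectly. The Azumaya algebra of differential operators defines a commutative group-stack, and Arinkin's duality theory \cite{Ar} is used to split this group-stack locally and to produce a Fourier--Mukai transform. The generalizations in \cite{CZ} and \cite{Sh} keep this framework (cf.\ also \cite{Gr} for singular spectral curves). The Hecke property in \cite{BB} rests on a second construction of the equivalence, and is only sketched for higher exterior powers. The formula above replaces both the duality theory and the second construction, and it treats all exterior powers at once. Beyond standard algebraic geometry, we use the Azumaya property from \cite{BMR}, the spectral correspondence, the autoduality of Jacobians and Mukai's theorem.

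The paper is arranged as follows. Section \ref{S:pairing} constructs the connection on the Deligne pairing. Section \ref{S:azumaya} translates modules over differential operators into connections. Section \ref{S:hitchin} proves the equivalence, and Section \ref{S:hecke} the Hecke property. The eigenvalues are exactly $\wedge^rE$ if the Hecke functors use the ordinary direct image of $\cD$-modules. With the variant of the direct image used in \cite{BB} they acquire a twist, which is missing there.

\subsection{Sources of the ideas}
The reduction to a twisted Fourier--Mukai transform is due to \cite{BB}. So are, in substance, the statements in Section \ref{S:azumaya}, Lemmas \ref{L:loc} and \ref{L:conormal}, and Proposition \ref{P:theta}; we prove all of them here. That an additive $1$-form gives a group structure comes from \cite{OV}. Rank one connections on spectral curves, or their analogues for other groups, serve in \cite{CZ} and \cite{Sh} to compare two torsors.

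The closest precedent for our method is the work of Travkin \cite{Tr}, who constructs the kernel of the quantum correspondence at irrational level as an explicit line bundle with connection. The connection of Section \ref{S:pairing} is a de Rham form of geometric class field theory. Over $\mathbb C$ it was studied by Freixas i Montplet and Wentworth \cite{FW}, who call it the trace connection. The description of exterior powers at the end of Lemma \ref{L:wedge} is due to Laksov and Thorup \cite{LT}.

\section{Connections on the Deligne pairing}\label{S:pairing}

In this section $C\to T$ is a smooth projective family of geometrically connected curves, and $T$ is locally of finite type over $k$.

\subsection{Presentations}
A \emph{presentation} of a line bundle $L$ on $C$ is an isomorphism $L\simeq\cO(\sum n_ix_i)$, where the $x_i:T\to C$ are sections, not necessarily disjoint.

Presentations exist \'etale locally on $T$. Indeed, write $L$ as a ratio of two bundles of large degree. On a given closed fiber each of them has a section with reduced divisor, by Bertini's theorem. These sections extend to nearby fibers, and their divisors are then finite \'etale over the base.

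\subsection{The pairing}
To line bundles $E,L$ on $C$, Deligne attaches a line bundle $\langle E,L\rangle$ on $T$ (cf.\ \cite[\S1.3]{De1}, \cite[\S6]{De2}). It is symmetric, multiplicative in each argument and compatible with base change. It is locally generated by symbols $\langle s,l\rangle$, where $s,l$ are rational sections of $E,L$ with disjoint divisors, and
$$
\langle s,fl\rangle=f(\dv s)\,\langle s,l\rangle
$$
for a rational function $f$. For a relative effective divisor $D$ we have $\langle E,\cO(D)\rangle=\Nm_{D/T}(E|_D)$. A presentation therefore gives an isomorphism
\begin{equation}\label{E:pairing}
\langle E,L\rangle\simeq\bigotimes_i(x_i^*E)^{\otimes n_i},
\qquad \langle s,l\rangle\mapsto\bigotimes_i(x_i^*s)^{\otimes n_i},
\end{equation}
where $l$ is the rational section of $L$ corresponding to $1$.

\subsection{Two classical theorems}
Let $\Pic(C/T)$ be the Picard stack, $J$ the Jacobian, and $\kappa:C\to\Pic(C/T)$ the map $x\mapsto\cO(x)$. A line bundle $M$ on $\Pic(C/T)$ is \emph{multiplicative} if it is equipped with isomorphisms $M_{L_1\otimes L_2}\simeq M_{L_1}\otimes M_{L_2}$ that are functorial, associative and commutative.

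\medskip\noindent
(A) \emph{Autoduality} (cf.\ \cite[\S1.5]{De1}). The functor $\kappa^*$ is an equivalence from the groupoid of multiplicative line bundles on $\Pic(C/T)$ to that of line bundles on $C$. Its inverse is $E\mapsto\langle E,-\rangle$. A section of $C\to T$ identifies each $\Pic^d(C/T)$ with $J\times B\Gm$. On $\Pic^e\times_T\Pic^d$ the pairing has $\Gm$-weights $(d,e)$, and it is the Poincar\'e bundle of $J\times_TJ$ up to line bundles pulled back from the factors.

\medskip\noindent
(B) \emph{Mukai's theorem} (cf.\ \cite[\S1]{Mu}, \cite[\S1.2]{La}). The convolution of the Poincar\'e bundle with its inverse, in either order, is a line bundle on the diagonal of $J\times_TJ$, placed in degree $\dim(J/T)$.

\subsection{The connection}
Assume now that $T$ is smooth over $k$, and let $T\to S$ be a morphism such that $\Omega_{T/S}$ is locally free. Let $\nabla:E\to E\otimes\Omega_{C/S}$ be a connection. It induces a connection relative to $S$ on the right side of \eqref{E:pairing}.

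\begin{Prop}\label{P:connection}
There is a unique connection on $\langle E,L\rangle$ relative to $S$ for which \eqref{E:pairing} is horizontal for every \'etale-local presentation of $L$. It is compatible with base change and with tensor products in $L$, and it is flat if $\nabla$ is.
\end{Prop}

\begin{proof}
Everything follows once we know that two presentations, with rational sections $l$ and $fl$, give the same connection. We may assume that $T$ is connected. Since $\Omega_{T/S}$ is locally free, we may then work over the separable closure $K$ of $k(T)$.

By Bertini's theorem, $E$ has a rational section $s$ on $C_K$ whose divisor consists of $K$-points that occur in neither presentation. Put $\alpha=\nabla s/s$. The first connection multiplies $\langle s,l\rangle$ by $\sum_x\ord_x(l)\,x^*\alpha$, and the second multiplies $\langle s,fl\rangle$ by $\sum_x\ord_x(fl)\,x^*\alpha$. Since $\langle s,fl\rangle=f(\dv s)\langle s,l\rangle$, they agree if and only if
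\begin{equation}\label{E:reciprocity}
\sum_x\ord_x(f)\,x^*\alpha-\sum_y\ord_y(s)\,y^*d\log f=0
\quad\text{in }\Omega_{K/S}.
\end{equation}

The bundle $\Omega_{C_K/S}$ is an extension of the line bundle $\Omega_{C_K/K}$ by $\Omega_{K/S}\otimes_K\cO$. This gives a map $\Omega^2_{C_K/S}\to\Omega_{K/S}\otimes_K\Omega_{C_K/K}$, which turns $\alpha\wedge d\log f$ into a rational $1$-form on $C_K$ with values in the vector space $\Omega_{K/S}$. Its poles lie on $\dv f$ and $\dv s$.

If $t$ is a uniformizer at a $K$-point $x$ and $\beta$ is a $1$-form regular at $x$, then $\Res_x(\beta\wedge d\log t)=x^*\beta$, because $x^*dt=0$. Near a point $x$ of $\dv f$, the forms $\alpha$ and $d\log f-\ord_x(f)\,d\log t$ are regular. Near a point $y$ of $\dv s$, the forms $d\log f$ and $\alpha-\ord_y(s)\,d\log t$ are regular. So the left side of \eqref{E:reciprocity} is the sum of the residues of $\alpha\wedge d\log f$, and it vanishes.
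\end{proof}

\section{Differential operators and line bundles with connection}\label{S:azumaya}

\subsection{The Azumaya algebra $\cD_Y$}
A prime denotes the Frobenius twist of a stack, map, form or bundle, and $\Fr:Y\to Y'$ is the Frobenius morphism over $k$. We write $\cM(\mathcal A)$ for the category of quasi-coherent modules over an algebra $\mathcal A$. A \emph{splitting} of an Azumaya algebra $\mathcal A$ of rank $N^2$ is a module that is locally free of rank $N$. Tensoring with it identifies $\cM(\cO)$ with $\cM(\mathcal A)$, and line bundles with splittings. An \emph{equivalence} of Azumaya algebras is a Morita equivalence, that is, an equivalence of their $\Gm$-gerbes of splittings.

Let $Y$ be a smooth variety and $D_Y$ its sheaf of crystalline differential operators. By \cite[Theorem 2.2.3]{BMR}, $\Fr_*D_Y$ is the direct image of an Azumaya algebra $\cD_Y$ of rank $p^{2\dim Y}$ on $T^*Y'$. Its center acts on modules through the $p$-curvature $\partial\mapsto\nabla_\partial^p-\nabla_{\partial^{[p]}}$. Thus, for a morphism $\xi:R\to T^*Y'$, a $\xi^*\cD_Y$-module is a quasi-coherent sheaf on $R\times_{Y'}Y$ with a flat connection along $Y$ whose $p$-curvature is the scalar $\xi$. Recall that $p$-curvatures add under tensor products.

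\begin{Lem}\label{L:pullback}
\begin{enumerate}
\item A $\xi^*\cD_Y$-module is a splitting if and only if it is a line bundle on $R\times_{Y'}Y$.
\item Let $Z\to Y$ be a morphism of smooth varieties and let $R\to Z'$ lift $R\to Y'$. Let $\zeta:R\to T^*Z'$ be the pull-back of the covector $\xi$. Then pull-back of connections along $R\times_{Z'}Z\to R\times_{Y'}Y$ is an equivalence between $\xi^*\cD_Y$ and $\zeta^*\cD_Z$.
\end{enumerate}
\end{Lem}

\begin{proof}
Both claims are fppf local on $R$. So we may assume that $\xi=\sum c_i^p\,dy_i'$, where the $y_i$ are \'etale coordinates on $Y$ and $c_i\in\cO(R)$. Put $h=\sum c_iy_i$. By Jacobson's formula $(\partial+u)^p=\partial^p+u^p+\partial^{p-1}(u)$, the connection $d+dh$ on $\cO$ has $p$-curvature $\partial\mapsto\partial(h)^p$, which is $\xi$. By the same formula its pull-back has $p$-curvature $\zeta$.

These two modules have ranks $p^{\dim Y}$ and $p^{\dim Z}$ over $R$, so they are splittings. They identify both module categories with $\cM(\cO_R)$, and pull-back with the identity. This proves (2). It also proves (1), since $R\times_{Y'}Y\to R$ is faithfully flat.
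\end{proof}

\subsection{The case of stacks}\label{SS:stacks}
A \emph{chart} of a smooth algebraic stack $Y$ is a smooth morphism $U\to Y$ from a scheme. It determines a closed subscheme $U\times_YT^*Y$ of $T^*U$. By Lemma \ref{L:pullback}(2), the restrictions of the algebras $\cD_U$ to the twists of these subschemes are related by a transitive system of equivalences. A $\cD_Y$-module, or a splitting of $\cD_Y$, over $R\to T^*Y'$ means a compatible system of such objects on the charts (cf.\ \cite{Tr}). For $R=T^*Y'$ this is the usual notion of a $\cD$-module on a stack. Likewise, a connection along $Y$ means a compatible system of connections along the charts.

We use only these modules and splittings. They are those of the Azumaya algebra in the statement of \cite[Theorem 4.10]{BB}. Indeed, on a chart that algebra is defined as the opposite endomorphism algebra of the locally free module $\cD_U/\cD_UT_{U/Y}$, so it is Morita equivalent to the restriction of $\cD_U$ by construction.

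A chart of $\Bun_n$ is also a chart of its rigidification $\underline{\Bun}_n$ by the scalar automorphisms, and defines the same subscheme of $T^*U$. Hence $\cD_{\Bun_n}$ is pulled back from $T^*\underline{\Bun}_n'$, as in \cite{BB}, and its modules are graded by the weight of the scalars.

Let $\theta_Y$ denote the tautological $1$-form on $T^*Y$. Applying Lemma \ref{L:pullback} on charts gives the following dictionary.

\begin{Cor}\label{C:dictionary}
Let $Y,Z$ be smooth stacks, and let $f:Z\to T^*Y$ and $R\to Z'$ be morphisms. Pull-back gives an equivalence $M\mapsto\tM$ from $\cD_Y$-modules over $R$ to quasi-coherent sheaves on $R\times_{Z'}Z$ with a flat connection along $Z$ of $p$-curvature $(f^*\theta_Y)'$. Splittings correspond to line bundles.
\end{Cor}

Being a pull-back, $M\mapsto\tM$ commutes with change of $R$ and $Z$, with external tensor products, and with the equivalences of Lemma \ref{L:pullback}(2).

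\section{$\cD$-modules on $\Bun_n$ and spectral curves}\label{S:hitchin}

\subsection{The Hitchin system}
The stack $T^*\Bun_n$ classifies Higgs bundles $(V,\phi:V\to V\otimes\Omega_X)$. The characteristic polynomial of $\phi$ is a point of $\bigoplus_{i=1}^nH^0(X,\Omega_X^{i})$, and it cuts out a spectral curve in $T^*X$. Let $B$ be the open set where this curve is smooth, and let $\pi:\tX\to B\times X$ be the universal spectral curve over $B$. We have
\begin{equation}\label{E:trivial}
\pi_*\cO_{\tX}=\cO_B\boxtimes\bigl(\cO_X\oplus\Omega_X^{-1}\oplus\dots\oplus\Omega_X^{1-n}\bigr),
\end{equation}
so the fibers of $\tX\to B$ are connected. By the spectral correspondence \cite{BNR}, $L\mapsto\pi_*L$ identifies $P=\Pic(\tX/B)$ with the part of $T^*\Bun_n$ over $B$. Let $\theta$ be the tautological form on $P$, and $\cD^0_{\Bun_n}$ the restriction of $\cD_{\Bun_n}$ to $P'$. We keep the name $\theta_X$ for the pull-back of $\theta_X$ to $\tX$.

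For a stack $Z$ over $B$ and a scheme $S$ over $B'$, put
$$
Z'_S=S\times_{B'}Z',\qquad Z_S=S\times_{B'}Z=Z'_S\times_{Z'}Z.
$$
A connection along $Z$ on $Z_S$ is the same as a connection relative to $S$. Note that it also differentiates in the directions of $B$.

\subsection{Local systems}
For a family of connections on $X$, the characteristic polynomial of the $p$-curvature is horizontal, so it descends to $X'$ (cf.\ \cite[Proposition 3.2]{LP}). Let $\Loc_n^0\subset\Loc_n$ be the open substack on which it lies in $B'$.

\begin{Lem}\label{L:loc}
Points $E$ of $\Loc_n^0$ over $S\to B'$ are the same as splittings of $\cD_X$ over $\tX'_S$, and hence the same as flat line bundles $\tE$ on $\tX_S$ of $p$-curvature $\theta_X'$. The map $\Loc_n^0\to B'$ is smooth and surjective, and it is a $P'$-torsor.
\end{Lem}

\begin{proof}
By the Cayley--Hamilton theorem, $E$ is a $\cD_X$-module on $\tX'_S$. It is flat over $S$ and torsion free on the smooth fibers, so it is locally free. Its direct image on $S\times X'$ has rank $np$, so it has rank $p$ and is a splitting.

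Conversely, a splitting is a line bundle on $\tX'_S\times_{X'}X$. Locally on $S\times X$ it is therefore $\cO[y]/(\chi)$, where $\chi$ is the pull-back of the equation of $\tX'_S$ and $y$ is the $p$-curvature. This is a bundle of rank $n$ with the required characteristic polynomial. The description by $\tE$ is Corollary \ref{C:dictionary}.

Splittings exist over every point of $B'(k)$ by Tsen's theorem. They lift over square-zero extensions of affine bases, because the obstruction lies in a coherent $H^2$ of a relative curve. Finally, any two splittings differ by a line bundle on $\tX'_S$.
\end{proof}

\subsection{The main theorem}
A \emph{group structure} on $\cD^0_{\Bun_n}$ is a rule that multiplies splittings over $L_1,L_2\in P'(R)$, lying over the same point of $B'(R)$, to give a splitting over $L_1\otimes L_2$. It must commute with base change and with twists by line bundles on $R$, and have coherent associativity and commutativity constraints. In other words, it is a coherent equivalence between $p_1^*\cD^0_{\Bun_n}\otimes p_2^*\cD^0_{\Bun_n}$ and $m^*\cD^0_{\Bun_n}$, where $m$ is the multiplication.

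As in \cite{BB}, the \emph{dual torsor} is the stack over $B'$ whose $S$-points are the multiplicative splittings over $P'_S$, that is, the splittings compatible with the group structure.

\begin{Thm}\label{T:main}
\begin{enumerate}
\item There is a natural group structure on $\cD^0_{\Bun_n}$.
\item Its dual torsor is canonically isomorphic to the $P'$-torsor $\Loc_n^0$. The multiplicative splitting $\cP_E$ attached to $E$ is given by $\widetilde{\cP}_E=\langle\tE,-\rangle$.
\item The integral functor with kernel $\cP$ is an equivalence. Its inverse is thus a canonical equivalence
$$
\Phi_n:D^b(\cM(\cD^0_{\Bun_n}))\simeq D^b(\cM(\cO_{\Loc_n^0})).
$$
\end{enumerate}
\end{Thm}

The proof needs one fact about the Hitchin system, which we verify in Section \ref{SS:theta}.

\begin{Prop}\label{P:theta}
Let $T$ be a smooth scheme, and let $T\to P$ be given by the line bundle $\cO(\sum n_ix_i)$ on $T\times_B\tX$. Then $\theta|_T=\sum n_i\,x_i^*\theta_X$.
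\end{Prop}

\subsection{Proof of Theorem \ref{T:main}(1)}
Let $Z$ be the $j$-th power of $P$ over $B$, and $m:Z\to P$ the multiplication. Presentations exist locally, so Proposition \ref{P:theta} gives $m^*\theta=\sum p_i^*\theta$.

Let $M_1,\dots,M_j$ be splittings over the components $L_1,\dots,L_j$ of a point $R\to Z'$. By Corollary \ref{C:dictionary} for $f=m$, there is a splitting $M$ over $L_1\otimes\dots\otimes L_j$ with a horizontal isomorphism
$$
m^*\tM\simeq p_1^*\tM_1\otimes\dots\otimes p_j^*\tM_j
\quad\text{on }R\times_{Z'}Z,
$$
and this pair is unique up to a unique isomorphism. For $j=2$ we take $M$ as the product. An iterated product, in any order, comes with an isomorphism as displayed. So uniqueness gives the constraints and their coherence. \qed

\subsection{Proof of Theorem \ref{T:main}(2)}
By this definition, a multiplicative splitting over $P'_S$ is a flat line bundle on $P_S$ of $p$-curvature $\theta'$ with a horizontal multiplicative structure. Since $\kappa^*\theta=\theta_X$, restriction along $\kappa$ maps the dual torsor to $\Loc_n^0$. Two multiplicative splittings differ by a multiplicative line bundle on $P'_S$, and their images differ by its restriction to $\tX'_S$. By (A), the map $\kappa^*$ is therefore $P'$-equivariant and fully faithful.

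We now write down its inverse. Let $E:S\to\Loc_n^0$ be a chart, so that $S$ is smooth over $B'$. The stack $P_S$ is the Picard stack of the curve $\tX_S\to B_S$, and it carries the multiplicative line bundle $\langle\tE,-\rangle$. For any smooth scheme $T$ over $P$, the scheme $T_S$ is smooth over $k$, and $\Omega_{T_S/S}$ is the pull-back of $\Omega_T$. So Proposition \ref{P:connection} gives $\langle\tE,-\rangle$ a flat connection, for which the multiplicative structure is horizontal. On a presentation its $p$-curvature is $(\sum n_ix_i^*\theta_X)'$, and this is $\theta'$ by Proposition \ref{P:theta}.

We have obtained a multiplicative splitting $\cP_E$ with $\kappa^*\cP_E=E$. It is functorial in the chart, so it defines a splitting $\cP$ over $\Loc_n^0\times_{B'}P'$, and hence $\cP_E$ for every point $E$. Thus $\kappa^*$ is an isomorphism with inverse $E\mapsto\cP_E$. \qed

\medskip
In particular, for a line bundle $N$ on $\tX'_S$ we have
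\begin{equation}\label{E:twist}
\cP_{E\otimes N}\simeq\cP_E\otimes\langle N,-\rangle,
\end{equation}
since the two sides have the same image under $\kappa^*$.

\subsection{Proof of Theorem \ref{T:main}(3)}
Let $J$ be the Jacobian of $\tX'\to B'$, and $g$ its relative dimension. The degree of a bundle with a connection is divisible by $p$. Let $\Loc^{0,e}_n$ be the locus where it equals $pe$; twisting by $N$ adds $\deg N$ to $e$. Let $P'_d\subset P'$ be the component of degree $d$.

Each $\Loc_n^{0,e}$ and each $P'_d$ is a $\Gm$-gerbe over a $J$-torsor. So $\cM(\cO_{\Loc_n^0})$ and $\cM(\cD^0_{\Bun_n})$ are products of blocks, indexed by a component and a $\Gm$-weight (cf.\ Section \ref{SS:stacks}). Each block is a category of twisted quasi-coherent sheaves on a $J$-torsor. Our functor is
$$
\Psi(F)=R\pr_{2*}(\pr_1^*F\otimes\cP),
$$
computed on each $\Loc_n^{0,e}$ and summed over $e$. By \eqref{E:twist}, the weights of $\cP$ on $\Loc_n^{0,e}\times_{B'}P'_d$ are $(d,e+w_d)$, where $w_d$ does not depend on $e$. Hence $\Psi$ sends the block $(e,-d)$ to the block $(d,e+w_d)$. This is a bijection between the two sets of blocks.

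Fix two corresponding blocks, and let $\Psi^\vee$ be the functor in the opposite direction whose kernel is the dual of $\cP$. By base change and the projection formula, the kernels of $\Psi^\vee\Psi$ and $\Psi\Psi^\vee$ are the two convolutions of $\cP$ with its dual. We claim that each of them is a line bundle on the diagonal, placed in degree $g$.

This claim is \'etale local on $B'$. So we may choose a section of $\tX'$ and a section $E_0$ of $\Loc_n^0$. Use $N\mapsto E_0\otimes N$ to identify $P'$ with $\Loc_n^0$, and use $\cP_{E_0}$ to split $\cD^0_{\Bun_n}$. By \eqref{E:twist}, $\cP$ becomes the Deligne pairing on $P'\times_{B'}P'$. The claim now follows from (A) and (B).

Both composites are thus equivalences, and so $\Psi$ is an equivalence on each block. The functors $\Psi$ and $\Psi^\vee$ have cohomological amplitude in $[0,g]$ on all blocks. Hence $\Psi$ is an equivalence of the bounded derived categories of the products. \qed

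\medskip\noindent
{\bf Remark.} On each block $\Psi$ and its inverse preserve coherence, since $J$ is proper over $B'$. The proof is unchanged if we multiply everything by $T^*X'$ and take coefficients in $\cD_X$. We denote the resulting version of $\Phi_n$ by $\Phi_{n,X}$.

\subsection{Modifications of Higgs bundles}\label{SS:modifications}
It remains to prove Proposition \ref{P:theta}. It follows from the case $r=1$ of a computation that Section \ref{S:hecke} needs for all $1\le r\le n$.

Let $\cH_r$ classify a point $x\in X$ and rank $n$ bundles $V_1\subset V_2\subset V_1(x)$ such that $V_2/V_1$ is locally free of rank $r$ on $x$. Let $\ql:\cH_r\to\Bun_n\times X$ and $\qr:\cH_r\to\Bun_n$ send this to $(V_1,x)$ and to $V_2$. Both maps are smooth, and $\ql$ is a Grassmann bundle.

Let $W_r$ classify a point $(b,x)\in B\times X$ and a subscheme $D\subset\pi^{-1}(b,x)\subset T^*_xX$ of length $r$. Let $\eta:W_r\to T^*X$ send $D$ to the sum of its points. For example, $W_1=\tX$.

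In a local trivialization of $\Omega_X$, the fiber $\pi^{-1}(b,x)$ is given by a monic polynomial $\chi_b(x)$ of degree $n$, and $D$ by a monic factor $u$ of degree $r$. So $W_r$ is locally the fiber product of
$$
B\times X\xrightarrow{\ \chi\ }\mathbb A^n\longleftarrow\mathbb A^r\times\mathbb A^{n-r},
$$
where the second map multiplies monic polynomials. The first map is smooth, because the bundles $\Omega_X^i$ are globally generated. The second is finite and flat of degree $\binom nr$. Hence $W_r$ is smooth, it is finite and flat of degree $\binom nr$ over $B\times X$, and the universal $D$ is \'etale over a dense open subset of $W_r$.

Let $Z_r$ classify a point of $\cH_r$ together with covectors $(\phi_1,\xi)$ at $(V_1,x)$ and $\phi_2$ at $V_2$ that have the same pull-back to $\cH_r$.

\begin{Lem}\label{L:conormal}
On $Z_r$ the fields $\phi_1,\phi_2$ have the same characteristic polynomial. The part $Z_r^0$ of $Z_r$ over $B$ is $P\times_BW_r$. Its map to $T^*(\Bun_n\times X)$ is $\id\times\eta$, and its map to $T^*\Bun_n$ is $a:(L,D)\mapsto L(D)$.
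\end{Lem}

\begin{proof}
We work with points over a $k$-algebra $A$ of finite type, locally on $A$. Choose a coordinate $t$ centered at $x$ and a basis of $V_1$ over $A[[t]]$ in which $V_2=\diag(t^{-1}I_r,I_{n-r})V_1$. An element $\gamma\in\mathfrak{gl}_n(A((t)))$ deforms a bundle by applying $1+\epsilon\gamma$ to its lattice at $x$. Serre duality pairs this deformation with a Higgs field $\phi$ to give $\Res\tr(\gamma\phi)$; this fixes our sign convention.

A first order deformation of $V_1\subset V_2$ that fixes $x$ is trivial on the formal disc and on the affine curve $X-x$. It is therefore obtained by applying one $\gamma$ to both lattices. The two covectors agree on all such deformations if and only if $\phi_1=\phi_2$ away from $x$.

One more deformation is needed to span the tangent space: keep $V_1$ and replace $t$ by $t-\epsilon$. This moves $x$ by $\partial_t$, and moves $V_2$ by $\gamma=\diag(t^{-1}I_r,0)$. The two covectors agree on it if and only if $\xi$ is the trace of the Higgs field on $V_2/V_1$.

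Over $B$, the first condition says that $V_1\subset V_2$ is the direct image of an inclusion $L\subset L(D)$, with $D$ of degree $r$. The inclusion $V_2\subset V_1(x)$ says that $D\subset\pi^{-1}(b,x)$. The second condition says that $\xi=\eta(D)$.
\end{proof}

\subsection{Proof of Proposition \ref{P:theta}}\label{SS:theta}
On $Z_1^0=P\times_B\tX$ we have $a^*\theta=p_1^*\theta+p_2^*\theta_X$, because both sides are the pull-back of $\theta_{\cH_1}$. So replacing $L$ by $L(x)$ adds $x^*\theta_X$ to $\theta|_T$. For $L=\cO$ the map $T\to\Bun_n$ is constant by \eqref{E:trivial}, and so $\theta|_T=0$. \qed

\section{Hecke functors and their eigenvalues}\label{S:hecke}

\subsection{Two direct images}
Let $q:H\to Y$ be a smooth map of smooth varieties, of relative dimension $\nu$ and with relative canonical bundle $\omega_q$. Consider the maps
$$
T^*H'\xleftarrow{\ i\ }H'\times_{Y'}T^*Y'\xrightarrow{\ \pr\ }T^*Y'.
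$$
The direct image used in \cite[\S3.9]{BB} is $q_*M=R\pr_*Li^*M$, where Lemma \ref{L:pullback}(2) converts $\cD_H$-modules into $\cD_Y$-modules. The ordinary direct image $q_+M$ is the derived push-forward of the relative de Rham complex, shifted by $[\nu]$. They are related by
\begin{equation}\label{E:images}
q_+M\simeq q_*(M\otimes\omega_q').
\end{equation}
Indeed, the relative de Rham complex is $R\mathcal Hom_{D_H}(q^*D_Y,M)$, and $q^*D_Y$ is the bimodule that defines the equivalence of Lemma \ref{L:pullback}(2). So this complex is $i^!M$, converted by that equivalence. The normal bundle of $i$ has determinant $\omega_q'$, whence $i^!M[\nu]=Li^*M\otimes\omega_q'$. (The analogous twist for filtered modules appears in \cite[\S3]{BT}.)

\subsection{The functors $\bH_r$ and $\bT_r$}
Put $\bH_r=\ql_*\qr^{\,!}$ and $\bH_r^+=\ql_+\qr^{\,!}$, where $\qr^{\,!}$ is the unshifted pull-back of connections. They take $\cD$-modules on $\Bun_n$ to complexes of $\cD$-modules on $\Bun_n\times X$, and are computed on charts. By Lemma \ref{L:conormal} they are local over the twisted Hitchin base, so they restrict to $B'$. Over $B'$ the functor $\bH_r$ is exact, and
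\begin{equation}\label{E:hecke}
\bH_r(M)=(\id\times\eta)'_*\,a'^*M.
\end{equation}

To see this, take a chart $U\to\Bun_n$ of relative dimension $\delta$. Let $H\to U\times X$ be the base change of $\ql$, and put $\nu=r(n-r)$. Through $\qr$, the scheme $H$ is another chart of $\Bun_n$. The module $\qr^{\,!}M$ is the pull-back of $M$ to the twist of $H\times_{\Bun_n}P$, which is smooth over $P$ of relative dimension $\delta+1+\nu$.

On this scheme the $\nu$ local equations of $i$ cut out $U\times_{\Bun_n}Z_r^0$. The latter is flat over $P$ of relative dimension $\delta+1$, because $a$ differs from the projection by an automorphism of $P\times_BW_r$. So the equations form a regular sequence on the fibers over $P$, and their Koszul complex remains a resolution after tensoring with $M$. Thus $Li^*$ has no higher terms. Neither has $R\pr_*$, since $\id\times\eta$ is finite. This proves \eqref{E:hecke}.

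On the spectral side, let $\cE$ be the universal bundle with connection on $\Loc_n^0\times X$, and put $\bT_r(F)=\pr_1^*F\otimes\wedge^r\cE$.

\subsection{The eigenvalue theorem}
Write $\Omega^{(j)}$ for $\Fr^*\Omega_{X'}^{j}$ with its canonical connection. Define a line bundle $\lambda$ on $\Bun_n$ and an automorphism $\tau$ of $\Loc_n^0$ by
$$
\lambda_V=\det R\Gamma(V)^{n}\otimes\det R\Gamma(\det V)^{-1},
\qquad \tau(E)=E\otimes\Omega^{(1-n)}.
$$
Then $\Phi_n^+(M)=\tau^*\Phi_n(M\otimes\lambda')$ is again an equivalence, and its inverse has kernel $\cP^+_E=\cP_{\tau(E)}\otimes\lambda'^{-1}$. Define $\Phi^+_{n,X}$ in the same way.

\begin{Thm}\label{T:hecke}
For all $p$ and all $1\le r\le n$ there are canonical isomorphisms of functors on $D^b(\cM(\cD^0_{\Bun_n}))$:
\begin{enumerate}
\item $\Phi_{n,X}\circ\bH_r\simeq(\bT_r\circ\Phi_n)\otimes\Omega^{(r(r-1)/2)}$;
\item $\Phi^+_{n,X}\circ\bH^+_r\simeq\bT_r\circ\Phi^+_n$.
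\end{enumerate}
\end{Thm}

\noindent
{\bf Remark.} In \cite[Theorem 5.4]{BB}, part (1) is stated for $n<p$ and without the last factor. This factor is trivial for $r=1$. It cannot be dropped in general, since for $r=n>1$ it changes the degree of the eigenvalue. Part (2) shows that the statement holds with no such factor for the ordinary direct image.

\subsection{Proof of Theorem \ref{T:hecke}(1)}
The functor \eqref{E:hecke} is a flat pull-back followed by a finite push-forward. By base change and the projection formula, it commutes with the operations that define $\Psi$. So it suffices to construct an isomorphism
\begin{equation}\label{E:eigen}
\bH_r(\cP_E)\simeq\cP_E\boxtimes_S\bigl(\wedge^rE\otimes\Omega^{(r(r-1)/2)}\bigr),
\end{equation}
naturally in a chart $E:S\to\Loc_n^0$.

Write $W=W_r$, and apply Corollary \ref{C:dictionary} to the smooth stack $P\times_BW$ with its two maps $a$ and $\id\times\eta$. The conversion of modules in \eqref{E:hecke} then becomes the identity, because pull-back of connections is transitive. The module $a'^*\cP_E$ becomes the flat line bundle
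$$
\langle\tE,L(D)\rangle=\langle\tE,L\rangle\otimes\langle\tE,\cO(D)\rangle.
$$
The second factor lives on $W_S$. Comparing $p$-curvatures, we see that it is $\widetilde{E_r}$ for a splitting $E_r$ of $\eta'^*\cD_X$ over $W'_S$. Hence $\bH_r(\cP_E)=\cP_E\boxtimes_S\eta'_*E_r$, and the following lemma completes the proof.

\begin{Lem}\label{L:wedge}
There is a natural isomorphism $\eta'_*E_r\simeq\wedge^rE\otimes\Omega^{(r(r-1)/2)}$ of families of $\cD$-modules on $X$.
\end{Lem}

\begin{proof}
Let $D\to W$ be the universal divisor. Consider the finite flat maps
$$
\Delta=D'_S\times_{X'}X\longrightarrow\Sigma=W'_S\times_{X'}X\xrightarrow{\ \sigma\ }S\times X,
$$
of degrees $r$ and $\binom nr$. The splitting $E_r$ is a flat line bundle on $\Sigma$, and $\eta'_*E_r$ is the $\cD$-module $\sigma_*E_r$.

View $E$ as a line bundle on $\tX'_S\times_{X'}X$. Let $Q$ be the direct image on $\Sigma$ of its pull-back to $\Delta$. It is a horizontal quotient of $\sigma^*E$ of rank $r$. As a bundle on $W$ we have $\cO_D=\bigoplus_{i=0}^{r-1}\Omega_X^{-i}$, and therefore
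$$
\Nm_{\Delta/\Sigma}E=\det Q\otimes(\det\cO_\Delta)^{-1}=\det Q\otimes\Omega^{(r(r-1)/2)}.
$$
This gives the norm a connection. Its $p$-curvature is the trace of that of $Q$, which is $\eta'$.

We first show that $E_r=\Nm_{\Delta/\Sigma}E$. By Corollary \ref{C:dictionary}, we must identify the pull-back of this norm to $W_S$ with $\langle\tE,\cO(D)\rangle=\Nm_{D_S/W_S}\tE$. Over the dense open set where $D$ is \'etale, the natural map $D_S\to\Delta\times_\Sigma W_S$ is an isomorphism. There both bundles, with their connections, are \'etale locally the tensor product of the pull-backs of $\tE$ along the $r$ sections of $D$. If $s$ trivializes $E$ on $\Delta$ over an open subset of $\Sigma$, this identification takes the norm of $s$ to the norm of the pull-back of $s$ to $D_S$. Both norms are generators. Since $W_S$ is smooth, the identification extends to a horizontal isomorphism on all of $W_S$.

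It remains to show that the horizontal map $\wedge^rE\to\sigma_*\det Q$ is an isomorphism. Both sides are vector bundles of rank $\binom nr$, so it is enough to prove surjectivity. Locally on $S\times X$ we have $E=A[y]/(\chi)$ and $Q=A_1[y]/(u)$, where $A_1=\sigma_*\cO_\Sigma$ is generated over $A$ by the coefficients of the universal factor $u$ of $\chi$. The map is
$$
y^{i_1}\wedge\dots\wedge y^{i_r}\longmapsto
\frac{\det(y_j^{i_l})}{\det(y_j^{l-1})}\cdot 1\wedge y\wedge\dots\wedge y^{r-1},
$$
where $y_1,\dots,y_r$ are formal roots of $u$. For $0\le i_1<\dots<i_r$ these ratios run through all Schur polynomials. They span the symmetric polynomials over $\mathbb Z$, and hence they span $A_1$ over $A$.
\end{proof}

\subsection{Proof of Theorem \ref{T:hecke}(2)}
The map $\ql$ is the Grassmann bundle of rank $r$ subbundles $G=V_2/V_1$ of $V_{1,x}\otimes\Omega_X^{-1}$. Hence
$$
\omega_{\ql}=(\det G)^n\otimes(\det V_{1,x})^{-r}\otimes\Omega_X^{nr}.
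$$
Next, $\det V_2=(\det V_1)(rx)$, so $\det V_2/\det V_1$ is filtered with quotients $\det V_{1,x}\otimes\Omega_X^{-i}$ for $1\le i\le r$. Hence
$$
\lambda_{V_2}\otimes\lambda_{V_1}^{-1}=(\det G)^n\otimes(\det V_{1,x})^{-r}\otimes\Omega_X^{r(r+1)/2}.
$$
Thus $\omega_{\ql}=\lambda_{V_2}\otimes\lambda_{V_1}^{-1}\otimes\Omega_X^{c}$, where $c=r(n-1)-r(r-1)/2$. By \eqref{E:images},
$$
\bH_r^+(M\otimes\lambda'^{-1})\simeq\bH_r(M)\otimes\lambda'^{-1}\otimes\Omega^{(c)}.
$$
Taking $M=\cP_{\tau(E)}$ and using \eqref{E:eigen}, we obtain
\begin{equation}\label{E:eigenplus}
\bH_r^+(\cP_E^+)\simeq\cP_E^+\boxtimes_S\bigl(\wedge^r\tau(E)\otimes\Omega^{(r(n-1))}\bigr)=\cP_E^+\boxtimes_S\wedge^rE.
\end{equation}
As before, this isomorphism of kernels gives the isomorphism of functors. \qed

\subsection{Eigen-modules}
For a $k$-point $E$ of $\Loc_n^0$, put $\Aut_E=\cP_E^+$. This is a splitting over a Hitchin fiber. The fiber is closed in $T^*\Bun_n'$, so $\Aut_E$ is a non-zero $\cD$-module on all of $\Bun_n$. The Hecke functors are local over the Hitchin base, and \eqref{E:hecke} commutes with base change in $S$. So \eqref{E:eigenplus} specializes to the following statement.

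\begin{Cor}
For every $E\in\Loc_n^0(k)$ and $1\le r\le n$ we have, canonically,
$$
\bH_r^+(\Aut_E)\simeq\Aut_E\boxtimes\wedge^rE.
$$
\end{Cor}

\end{document}
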